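# Sharp obstructions to deforming Kähler–Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pali found a necessary condition for an infinitesimal deformation of the complex structure to be tangent to a polarised family of Kähler–Ricci solitons. We give a necessary and sufficient condition, and prove that it remains necessary for deformations through arbitrary Ricci solitons, Kähler or not. In particular, we determine which infinitesimal complex deformations of a Kähler–Einstein Fano manifold are integrable as Einstein deformations. We also remove the hypothesis on holomorphic vector fields from a theorem of Koiso, and prove the conjecture of Tian, Zhang and Zhu on the Kähler–Ricci flow for small deformations of a soliton.

## 1. Introduction

Let $(X,J,g)$ be a compact connected Kähler manifold of complex dimension $n$, with $\omega=g(J\cdot,\cdot)$ and
$$\operatorname{Ric}(g)+\nabla^2f=g,\qquad \Omega:=e^{-f}dV_g,\qquad \int\Omega=1 .$$
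By a *soliton* we mean any Riemannian metric $g'$ on $X$ with $\operatorname{Ric}(g')+\nabla^2f'=g'$ for some function $f'$. It need not be Kähler. Put
$$\bar f=\int f\,\Omega,\qquad F=f-\bar f,\qquad \xi=J\nabla f .$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$.

Let $K$ be the identity component of the group of holomorphic isometries. Let $\mathfrak p$ be the space of real functions $u$ with $\int u\,\Omega=0$ and $\eta_u:=J\nabla u\in\operatorname{Lie}K$. Thus $F\in\mathfrak p$.

Let $\mathcal H\cong H^1(X,T_X)$ be the space of $\Omega$-harmonic $T^{1,0}$-valued $(0,1)$-forms. Each $a\in\mathcal H$ gives a real endomorphism $A=a+\bar a$ and a symmetric tensor $h_a=2g(A\cdot,\cdot)$. This tensor is the variation of the metric when $\omega$ is fixed and $\dot J=2JA$. The *harmonic part* of a symmetric tensor $h$ is the $a\in\mathcal H$ such that $h_a$ is the orthogonal projection of $h$ onto $\{h_b:b\in\mathcal H\}$.

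Define a Hermitian endomorphism $W$ of $\mathcal H$ and a quadratic map $\mu:\mathcal H\to\mathfrak p$ by
$$(Wa,b)=\int F\langle a,b\rangle\,\Omega,\qquad (\mu(a),u)=\int u\,|a|^2\,\Omega\quad(u\in\mathfrak p).$$
Split $\mathcal H=\mathcal H_0\oplus\mathcal H_+\oplus\mathcal H_-$ according to the sign of the eigenvalues of $W$. For small $a$, let $X_a$ be the corresponding fibre of the Kuranishi family.

### Previous results

Pali [Pa1] considers a smooth family $(J_t,\omega)$ of Kähler–Ricci solitons. He proves that the harmonic part of its variation satisfies $\int F|A|^2\Omega=0$ and $\Phi_A=0$, for an explicit functional $\Phi_A$. We show in §3 that these conditions are equivalent to $Wa=0$. They are therefore empty when $g$ is Einstein.

Within Kähler geometry more is now known.

* Inoue [In], extending Székelyhidi [Sz], described the Kähler–Ricci solitons on $\xi$-equivariant small deformations by a moment map. Related existence criteria are in [PS, CSYZ, Fu2].
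* Tian, Zhang and Zhu [TZZ] identified $\mathcal H_0$ with the deformations to which $\xi$ lifts, and removed the equivariance assumption from Inoue's existence theorem.
* They also proved that the Kähler–Ricci flow on $X_a$ converges smoothly for small $a\in\mathcal H_0$. For other $a$ they proved this under two extra hypotheses: that $\mathcal H_-=0$, and that every $X_b$ with $b\in\mathcal H_0$ small carries a Kähler–Ricci soliton. The general case is their Conjecture 0.4.

For families of Kähler structures, the conditions $Wa=0$ and $\mu(a)=0$ are the infinitesimal form of this picture, and we claim no novelty for them in that setting.

Less is known when the deformed metrics are not assumed Kähler. Koiso [Ko] proved that Einstein metrics near a Kähler–Einstein Fano metric are Kähler if there are no Hermitian infinitesimal Einstein deformations and no holomorphic vector fields. The last hypothesis forces $\mu\equiv0$. Second-order obstructions are studied in [Kr, NS], and third-order ones, for negative Kähler–Einstein metrics, in [Na].

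### New results

Call $h$ a *soliton direction* if there are solitons $g_j$ and numbers $t_j\downarrow0$ with $(g_j-g)/t_j\to h$ in $C^\infty$. Call $h$ a *Kähler direction* if
$$h=h_a+\mathcal L_Yg+\beta(\cdot,J\cdot)\tag{1.1}$$
with $a\in\mathcal H$, $Y$ a vector field and $\beta$ a closed real $(1,1)$-form. By the Hodge decomposition of $\dot J$, the velocity of any curve of Kähler structures through $(J,g)$ has this form.

**Theorem A.**

1. *The harmonic part $a$ of every soliton direction satisfies $Wa=0$.*
2. *If a soliton direction $h$ is also a Kähler direction, then $\mu(a)=0$, and $h=h_a+\mathcal L_Yg$ for some $Y$.*
3. *Conversely, if $Wa=0$ and $\mu(a)=0$, there is a smooth family $(J_t,\omega)$ of Kähler–Ricci solitons with $J_0=J$ and $\dot g_0=h_a$. They are Einstein if $g$ is.*

Part 1 is Pali's conclusion with no Kähler hypothesis, no polarisation, and only a sequence of solitons. In part 2 the metrics $g_j$ are still not assumed Kähler; the hypothesis concerns only the limit $h$. Thus *$h_a$ is integrable through Ricci solitons if and only if it is integrable through Kähler–Ricci solitons, if and only if $Wa=0$ and $\mu(a)=0$.* We do not decide which non-Kähler directions are soliton directions.

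**Corollary.** *If $g$ is Kähler–Einstein, then $h_a$ is tangent to a smooth curve of Einstein metrics if and only if $\mu(a)=0$.*

Indeed, $h_a$ is trace-free and divergence-free. So the Einstein constant of such a curve is $1+O(t^2)$, and it can be scaled to $1$ without changing the velocity.

**Example.** By Lemma 1 below, $\mu$ is a moment map for the linear action of $K$ on $H^1(X,T_X)$. The Mukai–Umemura threefold is Kähler–Einstein, with $K=SO(3)$ and $H^1(X,T_X)=S^8\mathbb C^2$ [Do]. Every $a$ satisfies Pali's conditions. But $\mu(a)\neq0$ on a dense open set, and no Ricci solitons or Einstein metrics approach $g$ from those directions. The product with a non-Einstein Kähler–Ricci soliton gives an example with $\xi\ne0$.

Let $L=\Delta_f+2\operatorname{Rm}$ on symmetric 2-tensors, where $\Delta_f=\Delta-\nabla_{\nabla f}$.

**Theorem B.**

1. *Suppose every solution of $Lh=0$, $\operatorname{div}_fh=0$ has the form $h_a$. Then every soliton sufficiently $C^\infty$-close to $g$ is Kähler.*
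2. *Suppose $g$ is Einstein and every trace-free, divergence-free solution of $Lh=0$ has the form $h_a$. Then every Einstein metric sufficiently $C^\infty$-close to $g$ is Kähler.*

Part 2 is Koiso's theorem without the hypothesis on holomorphic vector fields.

The last theorem describes the nearby fibres on which the obstruction $Wa$ need not vanish. Let $\lambda$ be Perelman's entropy (see §2), and let $\Lambda(a)$ be its supremum over Kähler metrics in $2\pi c_1(X_a)$.

**Theorem C.** *There are $\varepsilon,\delta>0$ with the following property. Let $\|a\|<\varepsilon$, and run the normalised Kähler–Ricci flow from any metric in $2\pi c_1(X_a)$.*

1. *If $a\in\mathcal H_0\oplus\mathcal H_+$, then $\Lambda(a)=\lambda(g)$. Modulo diffeomorphisms, the flow converges smoothly, at a polynomial rate, to a smooth Kähler–Ricci soliton of entropy $\lambda(g)$.*
2. *Otherwise $\Lambda(a)\ge\lambda(g)+\delta$, and the possibly singular limit soliton has entropy at least $\lambda(g)+\delta$.*

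This proves [TZZ, Conjecture 0.4], with a uniform gap in place of a strict inequality. Their "linear semistable subspace $A_-\cup Z$" is our $\mathcal H_+\oplus\mathcal H_0$, and we read their "singular" as "possibly singular".

## 2. Results used

We compute in unitary frames and put $D_k=\nabla_k-f_k$ and $D_{\bar k}=\nabla_{\bar k}-f_{\bar k}$. The $L^2(\Omega)$-adjoint of $D_k$ is $-\nabla_{\bar k}$.

**(F1) Holomorphy potentials** [Fu1]. The operator $Pv=D_kv_{\bar k}+v$ is elliptic and self-adjoint. Its kernel consists of the complex functions $v$ with $\int v\,\Omega=0$ and $\nabla^{1,0}v$ holomorphic. The real elements of the kernel form $\mathfrak p$.

The conjugate operator is $\bar P=P+i\xi$, so $P=\frac12(\Delta_f+2)$ on $\xi$-invariant functions. Since $K$ preserves $f$, the field $\xi$ is central and all elements of $\mathfrak p$ are $\xi$-invariant.

**(F2) The Kuranishi family** ([FSZ, Theorems 1.4, 1.5]; see also [TZZ, §§1–2] and [Fu2, §4]). For $a\in\mathcal H$, the tensor $a_{\bar p\bar q}$ obtained by lowering the index is symmetric. Hence
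$$\nabla_{\bar k}a_{\bar p\bar q}\ \text{is totally symmetric},\qquad D_ka_{\bar k\bar q}=0.\tag{2.1}$$
In particular $\operatorname{div}_fh_a=0$.

Deformations of $X$ are unobstructed. On a ball $B\subset\mathcal H$, the $\Omega$-weighted Kuranishi construction gives Beltrami differentials $\theta(a)=a+O(\|a\|^2)$, holomorphic and $K$-equivariant in $a$. They define complex structures $J_a$, and $J_a\oplus i$ is a complex structure on $X\times B$.

The form $\omega$ is Kähler on every $X_a=(X,J_a)$, with metric $g_a=g+h_a+O(\|a\|^2)$. The volume form
$$\Omega_a=\det\big(I-\theta(a)\overline{\theta(a)}\big)\,\Omega=\big(1-|a|^2+O(\|a\|^3)\big)\,\Omega\tag{2.2}$$
has Ricci form $\omega$ on $X_a$.

**(F3) Entropy** [SW, Lemmas 2.2, 3.1, 3.2 and their proofs]. Put
$$\mathcal W(k,\phi)=\int(R_k+|\nabla\phi|^2+2\phi-2n)e^{-\phi}dV_k,\qquad \lambda(k)=\inf\Big\{\mathcal W(k,\phi):\int e^{-\phi}dV_k=1\Big\}.$$
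Fix a large $r$ and write $\|\cdot\|_r$ for the $C^{r,\alpha}$ norm. The following statements hold near any compact soliton $g$.

* The minimiser $f_k$ is unique and depends analytically on $k\in C^{r,\alpha}$. It solves $2\Delta f_k-|\nabla f_k|^2+R_k+2f_k=\text{const}$. The linearisation $2(\Delta_f+1)$ of this equation is invertible.
* We have $d\lambda_k(h)=\int\langle G(k),h\rangle e^{-f_k}dV_k$, where $G(k)=k-\operatorname{Ric}(k)-\nabla^2f_k$.
* Every soliton $g'$ near $g$ has $G(g')=0$ and, by the Łojasiewicz inequality, $\lambda(g')=\lambda(g)$.
* The flow $\dot k=G(k)$ is the normalised Ricci flow modulo diffeomorphisms. If it starts close enough to $g$ and its entropy never exceeds $\lambda(g)$, it converges to a soliton of entropy $\lambda(g)$. Moreover $\int_t^\infty\|\dot k\|_{C^l}$ decays polynomially for every $l$.

The Hessian $N=dG_g$ is symmetric, kills every $\mathcal L_Yg$, and equals $\frac12L$ on $\ker\operatorname{div}_f$ [CZ, SW]. Every symmetric tensor is the sum of a Lie derivative of $g$ and a $\operatorname{div}_f$-free tensor. Since $L$ is self-adjoint with discrete spectrum, it follows that
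$$|(Ne,e)|\le C\|Ne\|^2\quad\text{for all }e.\tag{2.3}$$

**(F4) The Kähler–Ricci flow.** On a Fano manifold, the normalised flow converges to a soliton on a $\mathbb Q$-Fano variety, smoothly on the regular locus in the Cheeger–Gromov sense [CW, CSW]. The limit is independent of the initial metric [HL, WZ]. Along the flow, $\lambda$ increases to its supremum over the Kähler class, and this number is the entropy of the limit [DS, §4].

**(F5) Geodesics.** Two smooth Kähler potentials on $(X_a,\omega)$ are joined by a $C^1$ weak geodesic [Ch]. Write $\omega_\varphi=\omega+i\partial\bar\partial\varphi$. Along the geodesic:

* $\int e^{-\dot\varphi}\omega_\varphi^n$ is constant (Berndtsson; see [DS, §3]);
* $\mathcal D(\varphi)=-\log\int e^{-\varphi}\Omega_a$ is convex [Be].

The geodesic minimises $\int\!\!\int e^{-\dot\varphi}\omega_\varphi^n\,ds$ among piecewise smooth paths with the same endpoints and parameter interval [Le, Theorem 1.1].

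Finally, let $k$ be a Kähler metric whose form $\omega_k$ lies in $2\pi c_1$. Its *Ricci potential* $p$ is defined by $\operatorname{Ric}(\omega_k)+i\partial\bar\partial p=\omega_k$ and $\int e^{-p}dV_k=1$. Since $R_k=2n-\Delta p$,
$$\lambda(k)\le\mathcal W(k,p)=2\int p\,e^{-p}dV_k,\qquad \lambda(g)=2\bar f.\tag{2.4}$$

## 3. Linear theory

Versions of the next lemma appear in [Pa2, CSYZ, TZZ]. We include a proof because the signs matter.

**Lemma 1.** *For $a,b\in\mathcal H$ and $u\in\mathfrak p$,*
$$(\mathcal L_{\eta_u}a,b)=i\int u\langle a,b\rangle\,\Omega .$$
*In particular $\mathcal L_\xi a=iWa$. Moreover $Nh_a=-\frac12h_{Wa}$.*

*Proof.* We have
$$-i\mathcal L_{\eta_u}a_{\bar p\bar q}=u_{\bar k}\nabla_ka_{\bar p\bar q}-u_k\nabla_{\bar k}a_{\bar p\bar q}-u_{k\bar p}a_{\bar k\bar q}-u_{k\bar q}a_{\bar p\bar k}.\tag{3.1}$$
By (2.1) and $D_ku_{\bar k}=-u$, the right side equals
$$u\,a_{\bar p\bar q}+D_k\big(u_{\bar k}a_{\bar p\bar q}-u_{\bar p}a_{\bar k\bar q}\big)-\nabla_{\bar q}\big(u_ka_{\bar p\bar k}\big).$$
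Pair this with $b$ and integrate by parts. The second term contributes nothing, because its bracket is skew in $k,p$ while $\nabla_{\bar k}b_{\bar p\bar q}$ is symmetric. The third contributes nothing, because $D_qb_{\bar p\bar q}=0$. This proves the first formula. Since $K$ preserves $\mathcal H$, taking $u=F$ gives $\mathcal L_\xi a=iWa$.

Next, $\operatorname{Rm}(a)_{\bar p\bar q}=-R_{k\bar pl\bar q}a_{\bar k\bar l}$, with the convention $R_{k\bar kl\bar q}=R_{l\bar q}$. By (2.1) and the Ricci identity,
$$D_k\nabla_{\bar k}a_{\bar p\bar q}=[D_k,\nabla_{\bar p}]a_{\bar k\bar q}=(R_{k\bar p}+f_{k\bar p})a_{\bar k\bar q}+R_{k\bar pl\bar q}a_{\bar k\bar l}=(a-\operatorname{Rm}(a))_{\bar p\bar q}.$$
The Ricci identity, the soliton equation and (3.1) with $u=F$ also give
$$D_{\bar k}\nabla_ka=D_k\nabla_{\bar k}a-2a+i\mathcal L_\xi a .$$
As $\Delta_f=D_k\nabla_{\bar k}+D_{\bar k}\nabla_k$, we obtain $La=i\mathcal L_\xi a=-Wa$. Finally $Nh_a=\frac12Lh_a$, because $\operatorname{div}_fh_a=0$. ∎

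**Comparison with Pali's theorem.** For a complex holomorphy potential $u=u_1+iu_2$, Pali's functional is
$$\Phi_A(u)=\int\big[2u_1\langle S,A^2\rangle-\langle\nabla_\xi A,\,u_2A+u_1JA\rangle\big]\Omega,\qquad S=\nabla^2f .$$
We have $\nabla_\xi A=\mathcal L_\xi A+[JS,A]$ and $[JS,A]=J(SA+AS)$. Hence $\langle[JS,A],A\rangle=0$ and $\langle[JS,A],JA\rangle=2\langle S,A^2\rangle$, so
$$\Phi_A(u)=-\int\langle\mathcal L_\xi A,\,u_2A+u_1JA\rangle\,\Omega .$$
By Lemma 1, $Wa=0$ implies both of Pali's conditions. Conversely, $\Phi_A(F)=-2\|Wa\|^2$. So his conditions are equivalent to $Wa=0$.

The next lemma is essentially Tian and Zhu's description of the kernel of $N$ on Kähler potentials; see [TZZ, Pa2].

**Lemma 2.** *If $\beta$ is a closed real $(1,1)$-form and $h=\beta(\cdot,J\cdot)$ satisfies $Nh=0$, then $h$ is a Lie derivative of $g$.*

*Proof.* Let $k_t$ be the Kähler metric of $\omega+t\beta$, and put $f_t=f_{k_t}$. Then $G(k_t)=O(t^2)$.

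The $J$-invariant part of this equation gives $\beta=i\partial\bar\partial\psi$, where $\psi=\dot f-\operatorname{tr}_\omega\beta$. The anti-invariant part says that the vector field
$$\tfrac{d}{dt}\big|_{0}\nabla^{1,0}_{k_t}f_t=\nabla^{1,0}(\dot f-f_{\bar k}\psi_k)=\nabla^{1,0}\bar P\psi$$
is holomorphic. After adding a constant to $\psi$, (F1) gives $P\bar P\psi=0$.

The self-adjoint elliptic operators $P$ and $\bar P$ commute, so $\psi\in\ker P+\ker\bar P$. Since $\psi$ is real, $\psi=\operatorname{Re}w$ for some $w\in\ker P$. The field $Y=\operatorname{Re}\nabla^{1,0}w$ preserves $J$ and satisfies $\mathcal L_Y\omega=\beta$. Thus $h=\mathcal L_Yg$. ∎

## 4. Approximate solitons and their entropy

Let $a\in B\cap\mathcal H_0$. By Lemma 1 and equivariance, $\xi$ preserves $J_a$. For a $\xi$-invariant Kähler potential $\psi$ on $X_a$ and $u\in\mathfrak p$, put
$$u_\psi=u-\tfrac12(J_a\eta_u)\psi,\qquad f_\psi=\bar f+F_\psi,\qquad \nu_\psi=e^{-f_\psi}\omega_\psi^n/n! .$$
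If $\eta_u$ preserves $a$ and $\psi$, then $u_\psi$ is a Hamiltonian of $\eta_u$ for $\omega_\psi$.

**Lemma 3.** *If $\eta_u$ preserves $a$ and $\psi$, then*
$$\int\nu_\psi=1,\qquad\int u_\psi\,\nu_\psi=0,\qquad\int u_\psi\,e^{-\psi}\Omega_a=0 .$$

*Proof.* Moser's isotopy along $\omega_{s\psi}$, $0\le s\le1$, pulls $(\omega_\psi,f_\psi,u_\psi)$ back to $(\omega,f,u)$. This gives the first two identities.

Let $Y=-J_a\eta_u=\nabla^{g_a}u$. Its $(1,0)$-part $Z$ is holomorphic on $X_a$. Since $\Omega_a$ has Ricci form $\omega$, we have $\bar\partial(\operatorname{div}_{\Omega_a}Z+u)=0$. Hence $\operatorname{div}_{\Omega_a}Y+2u$ is a constant.

Evaluate this constant at a minimum point $x$ of $u$. There $Y$ vanishes, and its divergence is the trace of its linearisation $-J_a(d\eta_u)_x$. This endomorphism is the Hessian of $u$, so it is $g_a$-symmetric and nonnegative. Its square is $-(d\eta_u)_x^2$, so its trace does not depend on $a$. The constant therefore equals its value for $a=0$, which is $0$ by (F1).

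It follows that $\operatorname{div}_{e^{-\psi}\Omega_a}Y=-2u_\psi$. Integrating gives the third identity. ∎

We now solve the Kähler–Ricci soliton equation modulo $\mathfrak p$, a standard reduction (compare [Sz, PS]). For small $a\in\mathcal H_0$ we seek a $\xi$-invariant $\psi\perp\mathfrak p$ and an $m\in\mathfrak p$ with
$$e^{-m}\nu_\psi=e^{-\psi}\Omega_a .\tag{4.1}$$
Equivalently,
$$\log\frac{\omega_\psi^n}{\omega^n}+\tfrac12(J_a\xi)\psi+\psi-m=\log\frac{\Omega_a}{\Omega}.$$
At $a=0$, the linearisation at the origin is $(\psi,m)\mapsto P\psi-m$. By (F1) it is an isomorphism between the corresponding Hölder spaces of $\xi$-invariant functions.

The implicit function theorem and elliptic regularity give a unique small solution $(\psi(a),m(a))$. It is smooth in $a$ and on $X$, and it is $K$-equivariant by uniqueness. By (2.2),
$$\psi(a)=O(\|a\|^2),\qquad m(a)=\mu(a)+O(\|a\|^3).\tag{4.2}$$
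Let $k_a$ be the metric of $(J_a,\omega_{\psi(a)})$. Then $k_a=g+h_a+O(\|a\|^2)$.

The following estimate drives Theorems A and B. The entropy of $k_a$ drops by about $\|m(a)\|^2$, while its gradient is much smaller than $\|m(a)\|$.

**Proposition 4.** *If $m(a)=0$, then $k_a$ is a Kähler–Ricci soliton, and it is Einstein if $g$ is. In general,*
$$\|G(k_a)\|_{r-2}\le C\|a\|\,\|m(a)\|,\tag{4.3}$$
$$\lambda(k_a)=\lambda(g)-\big(1+O(\|a\|)\big)\|m(a)\|^2 .\tag{4.4}$$

*Proof.* Write $\psi,m,k$ for $\psi(a),m(a),k_a$. All norms on the finite-dimensional space $\mathfrak p$ are equivalent. The right side of (4.1) has Ricci form $\omega_\psi$. So the Ricci potential of $k$ is
$$p=f_\psi+q,\qquad q=m+\log\int e^{-m}\nu_\psi .$$

The tensor $E=\operatorname{Ric}(k)+\nabla_k^2p-k$ is the $J_a$-anti-invariant part of $\nabla^2_kp$. The gradient $\nabla^kf_\psi=-J_a\xi$ is holomorphic, so $E$ is the anti-invariant part of $\nabla_k^2m$. This proves the first assertion, since $f_\psi$ is constant when $\xi=0$. At $a=0$, the anti-invariant Hessian of every element of $\mathfrak p$ vanishes. Hence $E=O(\|a\|\|m\|)$ in every $C^l$ norm.

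The contracted Bianchi identity gives
$$d\big(2\Delta p-|\nabla p|^2+R_k+2p\big)=2\operatorname{div}_pE .$$
So $p$ solves the equation of $f_k$ up to an error $O(\|a\|\|m\|)$. Both functions are close to $f$ and have the same normalisation. The linearised equation is invertible, so
$$\|f_k-p\|_r\le C\|a\|\|m\| .$$
This proves (4.3). Since $f_k$ is a critical point of $\mathcal W(k,\cdot)$ on normalised functions, it also gives
$$\lambda(k)=\mathcal W(k,p)+O(\|a\|^2\|m\|^2).$$

The probability measure $e^{-p}dV_k=e^{-q}\nu_\psi$ is proportional to $e^{-\psi}\Omega_a$. Lemma 3 with $u=F$ shows that $f_\psi$ has mean $\bar f$ for this measure. By (2.4), and because $\int\nu_\psi=1$,
$$\mathcal W(k,p)-\lambda(g)=2\int qe^{-q}\nu_\psi=2\int\big(qe^{-q}+e^{-q}-1\big)\nu_\psi=-\int q^2\nu_\psi+O(\|m\|^3).$$
Finally, $\int m\,\Omega=0$, $m=O(\|a\|^2)$ and $\nu_\psi=(1+O(\|a\|))\Omega$. Thus $q=m+O(\|a\|\|m\|)$, and (4.4) follows. ∎

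## 5. Proof of Theorem A

**Part 1.** Dividing $G(g_j)=0$ by $t_j$ and passing to the limit gives $Nh=0$. By Lemma 1 and the symmetry of $N$,
$$0=(h,Nh_{Wa})=-\tfrac12(h_a,h_{W^2a})=-\tfrac12\|h_{Wa}\|^2 .$$

**Part 2.** In (1.1), the last two terms are orthogonal to every $h_b$. So $a$ is the harmonic part of $h$, and $Nh_a=0$ by part 1. Lemma 2 then gives $h=h_a+\mathcal L_Yg$ for some $Y$. Pulling $g_j$ back by the flow of $Y$ at time $-t_j$, we may assume $h=h_a$. Then
$$g_j=k_{t_ja}+e_j,\qquad\|e_j\|_r=o(t_j).$$

Expanding $G$ in $C^{r-2,\alpha}$ gives
$$0=G(g_j)=G(k_{t_ja})+Ne_j+O(t_j\|e_j\|_r).$$
By (4.2) and (4.3), $G(k_{t_ja})=O(t_j^3)$. Hence $\|Ne_j\|=o(t_j^2)$, and (2.3) yields
$$(Ne_j,e_j)=o(t_j^4).\tag{5.1}$$

On a fixed small interval around $0$, define
$$\ell_j(s)=\lambda\big(k_{sa}+s\,e_j/t_j\big)-\lambda(g),\qquad \ell(s)=\lambda(k_{sa})-\lambda(g).$$
Since $e_j/t_j\to0$, we have $\ell_j\to\ell$ in $C^5$. Both $g$ and $g_j$ are critical points of $\lambda$, with the same value by (F3). Therefore
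$$\ell_j(0)=\ell_j'(0)=\ell_j(t_j)=\ell_j'(t_j)=0 .$$
Since $Nh_a=0$, (5.1) gives $\ell_j''(0)=t_j^{-2}(Ne_j,e_j)=o(t_j^2)$.

Now apply Taylor's formula to a combination in which the cubic term cancels:
$$0=t_j\ell_j'(t_j)-3\ell_j(t_j)=-\tfrac12\ell_j''(0)\,t_j^2+\tfrac1{24}\ell_j^{(4)}(0)\,t_j^4+O(t_j^5).$$
Dividing by $t_j^4$ and letting $j\to\infty$ gives $\ell^{(4)}(0)=0$. On the other hand, (4.2) and (4.4) give
$$\ell(s)=-\|\mu(a)\|^2s^4+O(|s|^5).$$
Hence $\mu(a)=0$.

**Part 3.** As in the local study of zero sets of moment maps [AMM], we restrict to the fixed space of the stabiliser. Let $H\subset K$ be the stabiliser of $a$, and let $V=\mathcal H^H$. Since $\xi\in\operatorname{Lie}H$, we have $V\subset\mathcal H_0$. By equivariance, $m$ maps a neighbourhood of $0$ in $V$ into $\mathfrak p^H$.

Split orthogonally
$$\mathfrak p^H=\mathfrak z\oplus\mathfrak z',\qquad \mathfrak z=\{u\in\mathfrak p^H:\eta_u\in\operatorname{Lie}H\},$$
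and let $\pi$ be the projection onto $\mathfrak z'$. For $0\ne u\in\mathfrak z'$, the vector $b=-i\mathcal L_{\eta_u}a$ is a nonzero element of $V$. Lemma 1 gives $(d\mu_a(b),u)=2\|b\|^2>0$. So $\pi\circ d\mu_a:V\to\mathfrak z'$ is onto.

By (4.2), the map $(t,b)\mapsto t^{-2}\pi m(tb)$ extends smoothly to $t=0$, with value $\pi\mu(b)$. It vanishes at $(0,a)$. The implicit function theorem gives a smooth curve $b(t)\in V$ with $b(0)=a$ and $m(tb(t))\in\mathfrak z$.

Fix a small $t$, and put $u=m(tb(t))$ and $\psi=\psi(tb(t))$. The field $\eta_u\in\operatorname{Lie}H$ preserves $tb(t)$ and $\psi$. By Lemma 3 and (4.1),
$$0=\int u_\psi\,(1-e^{-u})\,\nu_\psi=(1+O(t))\|u\|^2 .$$
Thus $u=0$, and $k_{tb(t)}$ is a smooth family of Kähler–Ricci solitons with velocity $h_a$. Their Kähler forms are $\omega+O(t^2)$ and lie in $[\omega]$. Moser's argument gives diffeomorphisms $\mathrm{id}+O(t^2)$ that make these forms equal to $\omega$, without changing the velocity. ∎

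## 6. Proof of Theorem B

Let $g'$ be a soliton close to $g$. In part 2, take $g'$ to be Einstein, scaled so that $\operatorname{Ric}(g')=g'$.

There are a diffeomorphism $\chi$ and a small $a\in\mathcal H_0$ such that $e=\chi^*g'-k_a$ is small in $C^{r,\alpha}$ and
$$\operatorname{div}_fe=0,\qquad (e,h_b)=0\ \text{ for all }b\in\mathcal H_0.\tag{6.1}$$
This is the usual slice argument. Take $\chi(x)=\exp_xY(x)$, with $Y\in C^{r+1,\alpha}$ orthogonal to the Killing fields. At $g'=g$, the linearisation of (6.1) is $(Y,a)\mapsto(\operatorname{div}_f\mathcal L_Yg,-h_a)$. It is an isomorphism onto the product of the image of $\operatorname{div}_f$ with $\{h_b:b\in\mathcal H_0\}$, so the implicit function theorem applies.

Write $m=m(a)$. We claim that
$$\|e\|_r\le C\|m\|.\tag{6.2}$$

In part 1, the hypothesis and Lemma 1 show that $N=\frac12L$ is injective on tensors satisfying (6.1). Schauder theory gives $\|e\|_r\le C\|Ne\|_{r-2}$. Also
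$$0=G(k_a)+Ne+O\big((\|a\|+\|e\|_r)\|e\|_r\big).$$
Absorbing the last term and using (4.3) gives (6.2).

In part 2, use the map $k\mapsto k-\operatorname{Ric}(k)$ in place of $G$. Its value at $k_a$ is $O(\|m\|)$, because the Ricci potential of $k_a$ is $m$ plus a constant. On divergence-free tensors its linearisation is
$$N'e=\tfrac12Le+\tfrac12\nabla^2\operatorname{tr}e,\qquad\text{with}\quad\operatorname{tr}N'e=(\Delta+1)\operatorname{tr}e .$$
Since $\Delta+1$ is invertible, $\|N'e\|_{r-2}$ controls $\|\operatorname{tr}e\|_r$ and then $\|Le\|_{r-2}$. By hypothesis, $e\mapsto(Le,\operatorname{tr}e)$ is injective on tensors satisfying (6.1). So $\|e\|_r\le C\|N'e\|_{r-2}$, and (6.2) follows as before.

In both cases, put $\ell(s)=\lambda(k_a+se)$. Then $\ell(1)=\lambda(g)$ and $\ell'(1)=0$. By (4.4), the trapezoid rule, (4.3), (6.2) and (4.2),
$$(1+O(\|a\|))\|m\|^2=\ell(1)-\ell(0)=\tfrac12\ell'(0)+O(\|e\|_r^3)=O(\|a\|\|m\|^2).$$
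For $a$ small this forces $m=0$. Then $e=0$ by (6.2), so $\chi^*g'=k_a$. The map $\chi$ is an isometry between smooth metrics, hence smooth, and $g'$ is Kähler. ∎

## 7. Proof of Theorem C

**Step 1: the soliton field moves the fibres.** The group $K$ acts holomorphically on $X\times B$ by $\tau\cdot(x,a)=(\tau x,\tau_*a)$. By Lemma 1, $\xi$ acts as the vector field $(\xi,-iWa)$. Applying $-\frac12(J_a\oplus i)$ to it gives the real holomorphic vector field
$$\big(\tfrac12\nabla^{g_a}F,\ -\tfrac12Wa\big).$$
Its flow gives biholomorphisms
$$\chi_s:X_a\to X_{a(s)},\qquad a(s)=e^{-sW/2}a,$$
for as long as $a(s)$ stays in $B$. In particular $\Lambda(a(s))=\Lambda(a)$.

On each $X_b$ we have $\mathcal L_{\nabla^{g_b}F}\,\omega=2i\partial\bar\partial F$. So on $X_a$,
$$\chi_s^*\omega=\omega+i\partial\bar\partial\varphi_s,\qquad\varphi_s=\int_0^sF\circ\chi_\sigma\,d\sigma .\tag{7.1}$$

**Step 2: the gap.** Suppose $\mathcal H_-\ne0$. By Lemma 1,
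$$\lambda(g_b)=\lambda(g)-\tfrac14(h_{Wb},h_b)+O(\|b\|^3).$$
So we can choose a small $\rho>0$ and a $\delta>0$ such that $\lambda(g_b)\ge\lambda(g)+2\delta$ for all $b\in\mathcal H_-$ with $\|b\|=\rho$. We also require $B$ to contain the ball of radius $2\rho$. By compactness, there is $\varepsilon\in(0,\rho)$ such that $\lambda(g_{b+c})\ge\lambda(g)+\delta$ for all such $b$ and all $\|c\|<\varepsilon$.

Suppose $\|a\|<\varepsilon$ and $a$ has a nonzero component in $\mathcal H_-$. Along $a(s)$, the norm of this component increases and reaches $\rho$ at some time $s$. The norm of the complementary component does not increase. At that time
$$\Lambda(a)=\Lambda(a(s))\ge\lambda(g_{a(s)})\ge\lambda(g)+\delta .$$
Together with (F4), this proves part 2.

**Step 3: the upper bound.** Let $a\in B\cap(\mathcal H_0\oplus\mathcal H_+)$. We show that $\Lambda(a)\le\lambda(g)$. The use of Jensen's inequality with Berndtsson's convexity follows He [He]. The least action principle lets us apply it to the path (7.1).

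The curve $a(s)$ stays in $B$ and converges to some $a_0\in\mathcal H_0$. By (7.1),
$$\int e^{-\dot\varphi_s}\,\omega_{\varphi_s}^n/n!=\int e^{-F}dV_g=e^{\bar f}.\tag{7.2}$$
The volume forms $e^{-\varphi_s}\Omega_a$ and $\chi_s^*\Omega_{a(s)}$ have the same Ricci form, so they are proportional. Hence, as $s\to\infty$,
$$\frac d{ds}\mathcal D(\varphi_s)=\frac{\int F\,\Omega_{a(s)}}{\int\Omega_{a(s)}}\longrightarrow\frac{\int F\,\Omega_{a_0}}{\int\Omega_{a_0}}=0 .$$
The last equality is Lemma 3 with $u=F$ and $\psi=0$. Thus $\mathcal D(\varphi_s)=o(s)$.

Let $k$ be any Kähler metric in $2\pi c_1(X_a)$, with Kähler potential $\varphi_{-1}$ and Ricci potential $p$. Extend the path $\varphi_s$ to $[-1,0]$ by the segment from $\varphi_{-1}$ to $0$. For $T>0$, consider the weak geodesic on $[-1,T]$ from $\varphi_{-1}$ to $\varphi_T$, and let $v_T$ be its initial velocity. By (F5) and (7.2),
$$\int e^{-v_T}dV_k\le\frac{C+Te^{\bar f}}{T+1},\qquad \int v_T\,e^{-p}dV_k\le\frac{\mathcal D(\varphi_T)-\mathcal D(\varphi_{-1})}{T+1},$$
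where $C$ is independent of $T$.

Jensen's inequality for the probability measure $e^{-p}dV_k$ gives
$$\int p\,e^{-p}dV_k\le\log\int e^{-v_T}dV_k+\int v_T\,e^{-p}dV_k .$$
Letting $T\to\infty$ and using (2.4), we get $\lambda(k)\le2\bar f=\lambda(g)$.

**Step 4: convergence.** Keep $a$ as in Step 3, with $\|a\|<\varepsilon$. Shrink $\varepsilon$ so that $g_a$ is close enough to $g$ for the last assertion of (F3). By Step 3, the entropy along the flow from $g_a$ never exceeds $\lambda(g)$. So the flow $\dot k=G(k)$ converges polynomially to a soliton of entropy $\lambda(g)$. In particular $\Lambda(a)=\lambda(g)$.

Along this flow the complex structure evolves by
$$\dot J=-\mathcal L_{\nabla f_k}J=[\nabla^2f_k,J]=-[G(k),J].$$
It therefore converges at the same rate, and the limit is a smooth Kähler–Ricci soliton.

By (F4), the flow from any other metric in $2\pi c_1(X_a)$ has the same limit $g_\infty$. Since this limit is smooth, the flow comes arbitrarily $C^\infty$-close to $g_\infty$ modulo diffeomorphisms. Its entropy never exceeds $\lambda(g_\infty)$. Applying (F3) at $g_\infty$ gives smooth convergence at a polynomial rate. ∎

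## References

Numbered statements refer to the arXiv versions where these exist.

[AMM] J. Arms, J. Marsden, V. Moncrief, *Symmetry and bifurcations of momentum mappings*, Comm. Math. Phys. 78 (1981).

[Be] B. Berndtsson, *A Brunn–Minkowski type inequality for Fano manifolds and some uniqueness theorems in Kähler geometry*, Invent. Math. 200 (2015).

[Ch] X. Chen, *The space of Kähler metrics*, J. Differential Geom. 56 (2000).

[CSW] X. Chen, S. Sun, B. Wang, *Kähler–Ricci flow, Kähler–Einstein metric, and K-stability*, Geom. Topol. 22 (2018).

[CSYZ] H.-D. Cao, X. Sun, S.-T. Yau, Y. Zhang, *On deformations of Fano manifolds*, arXiv:2006.01355.

[CW] X. Chen, B. Wang, *Space of Ricci flows (II), Part B*, J. Differential Geom. 116 (2020).

[CZ] H.-D. Cao, M. Zhu, *On second variation of Perelman's Ricci shrinker entropy*, Math. Ann. 353 (2012).

[Do] S. Donaldson, *Kähler geometry on toric manifolds, and some other manifolds with large symmetry*, Handbook of Geometric Analysis 1 (2008).

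[DS] R. Dervan, G. Székelyhidi, *The Kähler–Ricci flow and optimal degenerations*, J. Differential Geom. 116 (2020); arXiv:1612.07299.

[FSZ] A. Futaki, X. Sun, Y. Zhang, *Hodge Laplacian and geometry of Kuranishi family of Fano manifolds*, Kyoto J. Math.

[Fu1] A. Futaki, *Kähler–Einstein metrics and integral invariants*, Lecture Notes in Math. 1314 (1988).

[Fu2] A. Futaki, *Deformations of Fano manifolds with weighted solitons*, arXiv:2305.03544.

[He] W. He, *Kähler–Ricci soliton and H-functional*, Asian J. Math. 20 (2016).

[HL] J. Han, C. Li, *Algebraic uniqueness of Kähler–Ricci flow limits and optimal degenerations of Fano varieties*, Geom. Topol. 28 (2024).

[In] E. Inoue, *The moduli space of Fano manifolds with Kähler–Ricci solitons*, Adv. Math. 357 (2019); arXiv:1802.08128.

[Ko] N. Koiso, *Einstein metrics and complex structures*, Invent. Math. 73 (1983).

[Kr] K. Kröncke, *Rigidity and infinitesimal deformability of Ricci solitons*, arXiv:1408.6751.

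[Le] L. Lempert, *The principle of least action in the space of Kähler potentials*, Math. Res. Lett. 29 (2022); arXiv:2009.09949.

[Na] P.-A. Nagy, *Third order Einstein deformations for Kähler–Einstein metrics*, arXiv:2606.04501.

[NS] P.-A. Nagy, U. Semmelmann, *Second order Einstein deformations*, arXiv:2305.07391.

[Pa1] N. Pali, *On complex deformations of Kähler–Ricci solitons*, arXiv:1507.06501.

[Pa2] N. Pali, *The Soliton-Ricci flow with variable volume forms*, arXiv:1406.0806.

[PS] F. Podestà, A. Spiro, *Kähler Ricci solitons and deformation of complex structures*, arXiv:1206.0471.

[SW] S. Sun, Y. Wang, *On the Kähler–Ricci flow near a Kähler–Einstein metric*, J. Reine Angew. Math. 699 (2015); arXiv:1004.2018.

[Sz] G. Székelyhidi, *The Kähler–Ricci flow and K-polystability*, Amer. J. Math. 132 (2010).

[TZZ] G. Tian, L. Zhang, X. Zhu, *Kähler–Ricci flow for deformed complex structures*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2107.12680.

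[WZ] F. Wang, X. Zhu, *Uniformly strong convergence of Kähler–Ricci flows on a Fano manifold*, arXiv:2009.10354.
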